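# Planar graphs have induced forests on more than 13/32 of their vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since 1979, the best lower bound on the order of a largest induced forest in an $n$-vertex planar graph has been $2n/5$, a consequence of Borodin's acyclic 5-colouring theorem. We show that $2/5$ is not the optimal constant. Every planar graph with $n\ge3$ vertices has an induced forest on at least $(13n+12)/32$ vertices. The proof uses the potential method for edge-critical graphs of Joret and Wood, and needs no colouring theorem and no computer.

## 1. Introduction

All graphs are finite and simple. Let $a(G)$ be the largest order of an induced forest in $G$, and let
$$c_{\mathcal P}=\inf\{a(G)/|V(G)| : G\text{ planar}\}.$$

**Previous results.** Albertson and Berman [1] conjectured in 1979 that $c_{\mathcal P}=1/2$. This was disproved in 2026 by Jung [7] and, independently, by Makarov [10]. The best upper bound is $c_{\mathcal P}\le 25/52$, due to Cames van Batenburg, Goedgebeur and Jooken [3].

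The best lower bound has remained $c_{\mathcal P}\ge2/5$ (see [3, 10]). It is obtained by taking the two largest classes of an acyclic 5-colouring, which exists by Borodin's theorem [2]. Better bounds are known under girth restrictions [8, 9], and for oriented graphs when only directed cycles must be destroyed [4]. It has been open whether $c_{\mathcal P}>2/5$.

**New result.** We answer this question.

**Theorem 1.** *Every planar graph $G$ with $n$ vertices and $m$ edges can be made a forest by deleting at most $(13n+2m)/32$ vertices. In particular, if $n\ge 3$ then*
$$a(G)\ge\frac{13n+12}{32}.$$

The second statement follows from $m\le 3n-6$. Both bounds hold with equality for $K_4$. Thus $13/32\le c_{\mathcal P}\le25/52$. We do not determine $c_{\mathcal P}$ exactly.

**Method.** We follow the scheme that Joret and Wood [6] used to find large $K_4$-minor-free induced subgraphs. Deleted vertices are paid for by a degree-based potential, and edge-criticality excludes small separations. A strengthened induction hypothesis pays for the steps that would otherwise lose potential.

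We apply this scheme to graphs with an undeletable root, which represents an induced tree already chosen. Contracting chosen vertices in this way is standard in exact algorithms [5]. Linear bounds with exceptional subgraphs also appear in [4, 8, 9].

Apart from elementary facts about planarity, we use only Wernicke's theorem [11]: *a planar graph of minimum degree 5 has a vertex of degree 5 adjacent to a vertex of degree at most 6.*

## 2. Marked graphs

A *marked graph* is a graph $H$ with a set $R$ of vertices, called *marks*, satisfying the following condition: the graph $H^+$, obtained by adding a *root* $r$ adjacent exactly to the marks, is planar. Induced subgraphs inherit marks. Degrees $d(\cdot)$ and neighbourhoods $N(\cdot)$ do not count the root.

Fix a drawing of $H^+$ on the sphere. The *inside* of a cycle of $H$ is the open side not containing $r$. It contains no mark.

A *transversal* is a set $X\subseteq V(H)$ such that $H^+-X$ is a forest. Let $\tau(H)$ be the minimum size of a transversal, and put
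$$\sigma(H)=13|V(H)|+2|E(H)|+5|R|-32\tau(H).$$
Both $\tau$ and $\sigma$ are additive over the components of $H$.

Call $H$ *critical* if deleting any edge, or unmarking any mark, decreases $\tau$. In that case $H^+$ has no bridge, so no component of $H$ has exactly one mark.

There are three *exceptional* marked graphs.

- $T$ is a triangle with all vertices marked. Here $\tau=2$ and $\sigma=-4$.
- $W$ is a wheel with a marked 5-cycle as rim and an unmarked hub. Here $\tau=4$ and $\sigma=-5$.
- $D$ is obtained from two copies of $W$ by identifying one rim vertex of each and unmarking it. Retaining two nonadjacent marks in each copy gives $\tau\le7$, so $\sigma\ge-1$.

**Theorem 2.** *Let $H$ be a connected critical marked graph that is not exceptional. Then $\sigma(H)\ge0$. Moreover, $\sigma(H)\ge2$ if $|R|=2$, and $\sigma(H)\ge1$ if $|R|=3$ and $H[R]$ is not a triangle.*

### Passing to critical subgraphs

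**Lemma 3.** *Let $J$ be a marked graph, and suppose Theorem 2 holds for graphs with at most $|V(J)|$ vertices. Then $J$ has a family of disjoint induced exceptional subgraphs, called* pieces, *such that*
$$\sigma(J)\ge-\lambda,\qquad\text{where }\ \lambda=-\sum_{\text{pieces }Z}\sigma(Z)-2e$$
*and $e$ is the number of edges of $J$ that leave some piece. In addition:*

*(a) If $J$ has at most seven marks, has no piece, and is not critical, then $\sigma(J)\ge2$.*

*(b) If $J$ has exactly one mark, then $\sigma(J)\ge5$. If it has exactly two, then $\sigma(J)\ge2$. If it has exactly three, and they do not form a triangle, then $\sigma(J)\ge1$.*

*Proof.* Remove edges and markings one at a time, without changing $\tau$, until the graph is critical. Then $\sigma(J)$ is the sum of $\sigma$ over the resulting components, plus 2 for each removed edge and 5 for each removed marking.

A component equal to $T$ or $W$ has lost no internal edge or marking, because $T^+$ and $W^+$ are maximal planar. If a component equal to $D$ has lost one, that edge or marking pays for its deficit. Take the other exceptional components as the pieces. This proves the inequality and (a).

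In (b) there is no exceptional component. Either a marking was removed, or all marks lie in one component and Theorem 2 applies. ∎

A graph without marks has no pieces. So **Theorem 1 follows from Theorem 2 and Lemma 3.**

For a piece $Z$, let $o(Z)$ count the edges of $J$ leaving $Z$. Such an edge is *free* if its other end is in no piece. Let $f(Z)$ count the free ones, and define the *loss*
$$\ell(Z)=\max\{0,\,-\sigma(Z)-o(Z)-f(Z)\}.$$
Then $\lambda\le\sum_Z\ell(Z)$. If $Z$ is the only piece, then $f(Z)=o(Z)$. A copy of $D$ has loss at most 1, and has loss 0 unless it is a component of $J$.

### Structure of critical graphs

The next lemma is our analogue of the 2-connectivity of critical graphs in [6].

**Lemma 4.** *Let $H$ be connected and critical.*

*(a) If $Q\subseteq R$ is a clique, then $H-Q$ is connected or empty.*

*(b) If $H[R]$ is a triangle and $H\ne T$, then every mark has at least two unmarked neighbours.*

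*(c) Every triangle $ruv$ of $H^+$ bounds a face. The graph $H[R]$ is a disjoint union of paths or a single cycle.*

*Proof.* Let $H_1,\dots,H_s$ be the components of $H-Q$, where $s\ge1$, and put $t=\sum_i\tau(H_i)$. Say that $H_i$ *blocks* $q\in Q$ if $H[V(H_i)\cup\{q\}]$ has no transversal of size $\tau(H_i)$ avoiding $q$.

Suppose no component blocks $q$. Forests glued along the common edge $rq$ form a forest, so
$$\tau(H)\le |Q|-1+t=\tau(H[Q])+\tau(H-Q).$$
The edges leaving $Q$ can then be deleted without decreasing $\tau$, a contradiction. So every $q\in Q$ is blocked. When $Q=R$, a mark with at most one unmarked neighbour cannot be blocked. This proves (b).

Assign each $q$ to a component that blocks it. Let $Q_i$ be the set assigned to $H_i$, and put $V_i=V(H_i)\cup Q_i$. A transversal omits at most one vertex of $Q_i$, so $\tau(H[V_i])\ge\tau(H_i)+|Q_i|$. Hence
$$\sum_i\tau(H[V_i])\ge t+|Q|\ge\tau(H).$$
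By criticality no edge joins different sets $V_i$. Thus $s=1$, proving (a).

By (a), every triangle $ruv$ has a side containing no vertex. Each edge $rv$ lies on at most two faces, so $H[R]$ has maximum degree at most 2. A cycle in $H[R]$ gives a closed ring of faces around $r$, and therefore contains every mark. This proves (c). ∎

### Two moves

Let $v$ be a mark of any marked graph $H$. *Deleting* $v$ gives
$$\sigma(H)\ge\sigma(H-v)+2d(v)-14. \tag{1}$$

To *keep* $v$, let $U$ be its set of marked neighbours and $K$ its set of unmarked neighbours, called its *children*. Form $H_v$ by removing $U\cup\{v\}$ and marking $K$. Then $H_v^+=(H^+-U)/rv$, and this contraction creates no parallel edges. So $H_v$ is a marked graph and $\tau(H)\le\tau(H_v)+|U|$. Counting vertices, edges and marks gives
$$\sigma(H)\ge\sigma(H_v)+g,\qquad g=18-3d(v)+\sum_{u\in U}(2d(u)-11)-2|E(H[U])|. \tag{2}$$
We call $g$ the *gain*.

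From now on, $H$ is a counterexample to Theorem 2 with as few vertices as possible. Lemma 3 applies to every marked graph with fewer vertices.

## 3. The case $R\ne\emptyset$

Here $|R|\ge2$. Let $d$ be the minimum degree of a mark.

### 3.1 Excluding quads

A *quad* consists of a path $p_1p_2p_3p_4$ of marks and two unmarked vertices $x,h$ such that
$$xp_1,\,xp_4\in E(H),\qquad N(h)=\{p_1,p_2,p_3,p_4,x\},\qquad d(p_2)=d(p_3)=3.$$

Suppose $H$ has a quad, and let $s$ count the further edges incident with $p_1$ or $p_4$. Form $J$ by removing $p_1,\dots,p_4,h$ and marking $x$. The path $rp_2hx$ simulates the new edge $rx$. So $J^+$ is planar and $\tau(H)\le\tau(J)+3$, giving
$$\sigma(H)\ge\sigma(J)+65+15+2(10+s)-96=\sigma(J)+4+2s.$$

The marks of $J$ other than $x$ induce a forest, so every piece avoiding $x$ is a copy of $D$. If such a piece has positive loss, it is a component of $J$ and receives one of the $s$ edges. Thus $\sigma(H)\ge0$ unless $s=0$ and the piece containing $x$ is a component equal to $W$. But then $H=D$. Hence **$H$ has no quad.**

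Now let $J$ be obtained by deleting or keeping one or two marks of $H$. A mark of $J$ is *old* if it belongs to $R$, and *new* otherwise. A piece has type $T_c$ or $W_c$ if it is a copy of $T$ or $W$ with $c$ new marks.

**Lemma 5.** *Suppose a piece of $J$ contains a wheel whose rim consists of four old marks and a vertex unmarked in $H$. Then the piece has at least two free edges. In particular, a piece of type $W_1$ has loss at most 1.*

*Proof.* Name the vertices as in a quad. By Lemma 4(c), all non-rim edges of $H$ at $p_2,p_3$ go inside the rim. In particular, $h$ is inside. Since $H$ has no quad, the set $Y$ of vertices other than $h$ inside the rim is nonempty.

The set $Y$ contains no old or new mark, and all edges leaving it go to the wheel. Hence it meets no piece. Since $H^+$ has no bridge, at least two edges leave $Y$. ∎

The old marks induce a forest, so a piece without new marks is a copy of $D$. By Lemma 5, dropping it from the family does not increase $\lambda$. **For such graphs $J$, we therefore assume that every piece contains a new mark.**

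### 3.2 Marks of large degree

It follows that $\sigma(H-v)\ge0$ for every mark $v$. If $|R|\le3$, then $\sigma(H-v)\ge2$ by Lemma 3(b). So by (1), every mark has degree at most 6.

Suppose $|R|\le3$ and $d=6$. Apply (1) and Lemma 3(b).

- If $|R|=2$, deleting one mark gives $\sigma(H)\ge-2+5$.
- If $H[R]$ is a triangle, deleting one mark gives $\sigma(H)\ge-2+2$.
- Otherwise, deleting two nonadjacent marks gives $\sigma(H)\ge-4+5$.

Each bound suffices. Hence $d\le5$ whenever $|R|\le3$.

### 3.3 An exchange lemma

**Lemma 6.** *Let $v$ be a mark of degree $d$, with $U$ and $K$ as above, and let $Z$ be a piece of $H_v$.*

*(a) If $Z$ has type $T_2$ and $K\not\subseteq Z$, then at least two edges of $H_v$ leave $Z$ from its new marks.*

*(b) If $Z$ has type $W_4$ or $W_5$, then $\ell(Z)\le1$. If also $K\not\subseteq Z$, then $\ell(Z)=0$.*

*(c) If $Z$ has type $T_3$, then $\ell(Z)=0$, and at least three edges join $Z$ to $H-Z-v$.*

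*Proof.* For a child $x$, criticality gives a transversal $X$ of $H-vx$ with $|X|<\tau(H)$. Necessarily $v\notin X$, and so $U\subseteq X$. Also $|X\cap Z|\ge\tau(Z)$ if $x\notin Z$, and $|X\cap Z|\ge\tau(Z)-1$ in any case.

Call a set $P$ of new marks of $Z$ *loose* if it induces a forest and at most one edge of $H_v$ leaves $Z$ from each component of that forest. If $P$ is loose, then $(X\setminus Z)\cup(Z\setminus P)\cup\{v\}$ is a transversal of $H$. It must be larger than $X$, so
$$|P|\le |Z|-|X\cap Z|. \tag{3}$$

(a) Take $x\notin Z$. By (3), the two new marks do not form a loose set.

(b) Any four new marks of $Z$ induce a path. If $K\subseteq Z$, then (3) shows that this path is not loose. So $o(Z)\ge2$. As $Z$ is the only piece, $\ell(Z)\le1$.

If $K\not\subseteq Z$, take $x\notin Z$. There is now no loose set of size 3. If at most three edges left $Z$ from the path, removing a suitable vertex would split it into subpaths with at most one such edge each. Hence at least four edges leave $Z$ from any four of its new marks.

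For $W_5$ this gives $o(Z)\ge5$. For $W_4$ we have $|K|\ge5$, and the old mark supplies at least $d-3-|U|=|K|-3\ge2$ further edges. In both cases $\ell(Z)=0$.

(c) If $K\ne Z$, choose $X$ as above with $x\notin Z$. If $K=Z$, let $X$ instead be a transversal of size less than $\tau(H)$ after $v$ is unmarked. In that case $v\notin X$ and at most one vertex of $U$ lies outside $X$. That vertex has at most two neighbours in $Z$, since $H$ contains no $K_5$.

In either case $|X\cap Z|\ge2$, because $Z\cup\{v\}$ is a clique. Let $F$ be the forest $H^+-X-Z-v$. For each $z\in Z$, the set $(X\setminus Z)\cup\{v,z\}$ is too small to be a transversal. So every two vertices of $Z$ together send two edges to one component of $F$. In particular, at least three edges join $Z$ to $F$.

If there are at least four, then either $o(Z)\ge4$, or $K=Z$ and $f(Z)=o(Z)\ge2$. So $\ell(Z)=0$.

If there are exactly three, there is one at each vertex of $Z$, and all three enter the same component $B$ of $H^+-Z-v$. There is no $K_5$ minor, so $B$ contains no neighbour of $v$. Thus $B$ avoids $U$ and every piece. All three edges are free, and again $\ell(Z)=0$. ∎

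### 3.4 The marks form a triangle

Suppose $H[R]$ is a triangle. Lemma 4(b) and §3.2 give $d\in\{4,5\}$. Keeping a mark $v$ of degree $d$ has gain at least $d-6$. If $d=4$, then $H_v$ has two marks and Lemma 3(b) finishes the case.

Let $d=5$. Lemma 6(c) gives $\sigma(H_v)\ge0$. So we are done unless all three marks $v$ have degree 5 and satisfy $\sigma(H_v)=0$. By Lemma 3(b), their three sets of children $K_v$ are then triangles. These triangles are distinct, since there is no $K_5$.

Suppose $H_v$ is critical. It is connected, and Lemma 4 shows that $H_v-K_v$ is connected and adjacent to every vertex of $K_v$. It also contains a child of another mark $u$. Contracting it together with $u$ gives a $K_5$ minor.

So $H_v$ is not critical. By Lemma 3, $K_v$ is a piece with $o(K_v)\le2$. This holds for each of the three marks.

By Lemma 6(c), $K_v$ meets some other $K_u$. Each of these two triangles already has two outgoing edges within their union. So the connected graph $H-R$ is exactly this union, which contains no third triangle. This is a contradiction.

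### 3.5 Choosing a mark to keep

Now $H[R]$ is triangle-free. Choose a mark $v$ of degree $d$ with $j=|U|$ as small as possible. Subject to this, maximize $\sum_{u\in U}d(u)$. Put $k=|K|=d-j$. By (2),
$$g=18-3d\quad(j=0),\qquad g\ge7-d\quad(j=1),\qquad g\ge d-4\quad(j=2). \tag{4}$$

If $j=2$, every mark of degree $d$ has two marked neighbours. In that case $g\ge d-2$ unless $H[R]$ is a cycle whose vertices all have degree $d$. We call this the *regular case*.

If $j=2$ and $|R|=3$, then both marked neighbours have degree greater than $d$, so $g\ge d$. Any piece of $H_v$ has type $T_3$, and Lemma 6(c) finishes the case. So for $j=2$ it remains only to prove $\sigma(H)\ge0$.

For a piece $Z$ of $H_v$, let $\kappa=\kappa(Z)$ count the edges from $U$ to old marks of $Z$. Lemma 4(c) gives $\sum_Z\kappa(Z)\le j$. The number of edges of $H_v$ leaving $Z$ from its old marks is at least
$$(3-c)(d-2)-\kappa\ \text{ for }T_c,\qquad (5-c)(d-3)-\kappa\ \text{ for }W_c. \tag{5}$$

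If $d\ge4$, a copy of $D$ has no loss. Otherwise its eight marks would all have degree 3 in $H_v$. Each would then be new or adjacent to $U$, giving $8\le k+j\le6$.

The following five cases cover all possibilities.

#### Case A: $d\ge4$ and $k\ge3$

Lemma 6 bounds the losses of types $T_3,W_4,W_5$. For the other types, (5), Lemma 5 and Lemma 6(a) give the following upper bounds, with negative entries read as 0.

| | $T_1$ | $T_2$ | $W_1$ | $W_2$ | $W_3$ |
|---|---|---|---|---|---|
| $d=6$ | 0 | 0 | 0 | 0 | $\kappa-1$ |
| $d=5$ | 0 | $\kappa-1$ | 0 | $\kappa-1$ | $\kappa+1$ |
| $d=4$ | $\kappa$ | $\kappa$ | 0 | $\kappa+2$ | $\kappa+3$ |

If $k=3$, a piece of type $W_3$ is the only piece. Its loss is then at most 1 for $d=5$, and at most 3 for $d=4$. The pieces contain at most $k$ new marks in total, so we obtain:

| $(d,j)$ | (6,0) | (6,1) | (6,2) | (5,0) | (5,1) | (5,2) | (4,0) | (4,1) |
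|---|---|---|---|---|---|---|---|---|
| $g\ge$ | 0 | 1 | 2 | 3 | 2 | 1 | 6 | 3 |
| $\lambda\le$ | 0 | 1 | 1 | 1 | 2 | 1 | 4 | 3 |

Thus $\sigma(H)\ge g-\lambda\ge0$.

If $|R|\le3$, then $d\le5$ and $j\le1$. For $j=0$ the table gives $\sigma(H)\ge2$. For $j=1$ and $|R|=2$, only type $T_3$ can occur, so $\sigma(H)\ge2$. For $j=1$ and $|R|=3$, there is at most one piece, of type $T_2$, $T_3$ or $W_4$. Then $\lambda\le1$ and $\sigma(H)\ge1$.

#### Case B: $d\le3$ and $j\le1$

The graph $H_v$ is connected or empty. It has at most $k$ pieces, each of loss at most 5.

- If $j=0$ and $d\le2$, then $\sigma(H)\ge12-10=2$.
- If $j=0$ and $d=3$, a piece with one new mark has loss at most 2. Hence $\sigma(H)\ge9-7=2$.
- If $j=1$ and $d\le2$, then $g\ge5\ge\lambda$. When $|R|\le3$ there is no piece, so the stronger bounds also hold.

It remains to consider $j=1$ and $d=3$. Here $g\ge4$ and $K=\{x,y\}$. We may assume there is a piece, so $|R|\ge3$.

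Suppose there are two pieces, so $|R|>3$. Each has one new mark and an outgoing edge. If one is not a triangle, its loss is at most 1, and $\lambda\le1+3$. If both are triangles, (5) gives $e\ge2$, and $\lambda\le8-4$. Either way $\sigma(H)\ge0$.

If there is one piece, then $\lambda\le3$, and hence $\sigma(H)\ge1$, unless $H_v$ is $T$ or $W$. In those two cases $x$ and $y$ are adjacent. For $W$, otherwise the path $xvy$ would cross a path through $r$ between two old marks.

The vertex $u\in U$ is not adjacent to both $x$ and $y$, since otherwise contracting the old marks into $r$ gives a $K_5$. We can therefore retain $u,x,y$, together with the middle old mark of the rim when $H_v=W$. This gives $\tau(H)\le\tau(H_v)$, which improves (2) by 32 and finishes the case.

#### Case C: $j=2$ and $d=2$

There is no new mark, and hence no piece. Outside the regular case, $g\ge0$. In the regular case $H$ is a fully marked cycle of length $L\ge4$, and
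$$\sigma(H)=20L-32\lceil L/2\rceil\ge0.$$

The last two cases need one more observation.

**Lemma 7.** *Let $j=2$ and $k\le2$. Suppose $u\in U$ is adjacent to an old mark $w$ of a piece $Z$ that is a copy of $T$ or $W$. Then there is a child $x\in Z$ adjacent to $w$ such that either $N(u)\subseteq\{v,w,x\}$, or a free edge joins $\{w,x\}$ to a vertex inside the cycle $vuwx$. We call such an edge a* pocket edge. *Pocket edges arising from the two vertices of $U$ are distinct.*

*Proof.* The mark $w$ has at most two neighbours in $R$, one of which is $u$. So it is adjacent to a child $x\in Z$. Choose $x$ so that the inside of $vuwx$ is minimal, and let $Y$ be the set of vertices inside. By Lemma 4(c), $N(u)\subseteq\{v,w,x\}\cup Y$.

Every other piece is connected, avoids the cycle, and contains an old mark. So it avoids $Y$. The same holds for $Z-\{w,x\}$, unless this is a single child, which avoids $Y$ by minimality. If $Y\neq\emptyset$, it has an edge to $\{w,x\}$, since $H-\{u,v\}$ is connected. This edge is free.

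Neither of the cycles arising from the two vertices of $U$ enters the inside of the other. So their insides are disjoint. ∎

#### Case D: $j=2$ and $d=4$

Here $g\ge0$ and $k=2$. Each edge counted by $\kappa(Z)$ yields its own pocket edge. We show that every loss is zero.

- For $T_1$, we have $o\ge4-\kappa$ and $f\ge\kappa$.
- A piece of type $T_2$ is the only piece, so $o\ge2$ suffices. This is immediate if $\kappa\in\{0,2\}$. If $\kappa=1$, its old mark either has degree at least 5, or has a second marked neighbour. The edge to that neighbour is distinct from the pocket edge.
- For $W_c$, each old mark either has an outgoing edge in $H_v$, or is adjacent to $U$ and yields a pocket edge at a child. So $o\ge5-c$. For $c=1$, Lemma 5 gives $o+f\ge6$. For $c=2$, the piece is the only one, and again $o+f\ge6$.

#### Case E: $j=2$ and $d=3$

**The regular case.** Let $H[R]$ be the cycle $p_1\dots p_L$, where $L\ge4$, and let $x_i$ be the child of $p_i$.

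Suppose $x_i=x_{i+2}$ for every $i$. By planarity all the $x_i$ equal one vertex $x$. The graph $H-R-x$ has no marks, and
$$\tau(H)\le1+\lceil L/2\rceil+\tau(H-R-x).$$
Thus $\sigma(H)\ge22L-19-32\lceil L/2\rceil$, which is positive unless $L=5$. For $L=5$, the displayed inequality and criticality give $H=W$, a contradiction.

So assume $x_1\ne x_3$. Keep $p_1$ and then $p_3$. The total gain is 14 for $L=4$, is 4 for $L=5$, and is 6 for $L\ge6$. If $L\le5$, only two marks remain and we are done.

If $L\ge6$, there are at most two pieces. Lemma 5 gives $\lambda\le6$ unless there are two triangles. In that event some edge of the path $p_5\dots p_{L-1}$ leaves one of them, so $\lambda\le8-2=6$ again.

**The non-regular case.** Here $g\ge1$, and $v$ has one child $x$. We are done unless there is a triangular piece $Z=\{x,w,w'\}$ with $o(Z)\le1$.

One old mark, say $w$, has no outgoing edge in $H_v$. It therefore has degree 3 and a neighbour $u\in U$. Write $U=\{a,u\}$, so that $avuww'$ is a path of marks.

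*Suppose $w'$ is not adjacent to $a$.* Then $d(w')=3$, and the only edge of $H_v$ leaving $Z$ joins $w'$ to a mark $a'\ne a$. There is no pocket edge, so $N(u)=\{v,w,x\}$. Also $N(x)\subseteq\{a,v,u,w,w'\}$.

Form $J$ by removing $v,u,w,w',x$ and adding the edge $aa'$ if it is absent. Then $J$ is connected and $J^+$ is planar. Every transversal of $J$ contains $a$ or $a'$. In the first case we can also retain $v,w$, and in the second $u,w'$. Hence $\tau(H)\le\tau(J)+3$, and
$$\sigma(H)\ge\sigma(J)+65+20+2(9-1)-96=\sigma(J)+5.$$
The marks of $J$ induce disjoint paths or one cycle. So either $J$ has a single piece, or all its pieces are copies of $D$ with no loss. Thus $\sigma(J)\ge-5$, as required.

*Suppose $w'$ is adjacent to $a$.* Then $H[R]$ is a 5-cycle. We now use only $o(Z)\le1$, which is symmetric in $(u,w)$ and $(a,w')$. There is at most one pocket edge, so we may assume $N(u)=\{v,w,x\}$.

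The graph $Y=H-R-x$ is nonempty, since we are not in the regular case. It is attached only through $a$ and at most one edge to $Z$.

If $a$ is adjacent to $x$, then $R\cup\{x\}$ induces $W$. One of $\{v,w\}$ and $\{v,w'\}$ has no neighbour in $Y$. Retaining it gives $\tau(H)\le4+\tau(Y)$, contrary to criticality.

So $a$ is not adjacent to $x$, and $a$ yields a pocket edge. This edge is incident with $x$, since otherwise $\{a,w'\}$ separates $H$. Hence $\lambda\le2$, $d(w)=d(w')=3$, and $d(a)\ge4$.

If $d(a)\ge5$, then $g\ge3$ and we are done. If $d(a)=4$, keep $a$ and then $u$ instead of $v$. The total gain is $-4+5=1$. Three marks remain, and they do not form a triangle because $x$ now has degree 1. Lemma 3(b) finishes the case.

This completes the proof that a minimal counterexample has no marks.

## 4. The case $R=\emptyset$

For a vertex $y$, let $J$ be $H-y$ with $N(y)$ marked. Then $J^+\cong H$, and
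$$\sigma(H)\ge\sigma(J)+13-3d(y). \tag{6}$$
In this section, pieces are taken directly from Lemma 3.

Choose $y$ of minimum degree. If $d(y)\le3$, then $\sigma(J)\ge-4$, which suffices. If $d(y)=4$, the only possible piece is one triangle with $o\ge3$, so $\sigma(J)\ge0$.

Hence $H$ has minimum degree 5. By Wernicke's theorem, choose $y$ of degree 5 with a neighbour of degree at most 6. By (6), it would suffice to show $\sigma(J)\ge2$.

The graph $J$ has at most one piece. By the degree bound, this is a copy of $T$ with $o\ge6$ or a copy of $W$ with $o\ge5$. Either gives $\sigma(J)\ge5$. So, by Lemma 3(a), we may assume $J$ is critical.

No component of $J$ is exceptional, since all marks have degree at least 4. If $J$ is disconnected, one component has exactly two marks, and $\sigma(J)\ge2$. So $J$ is connected and Lemma 4 applies to it.

### 4.1 Reducing to a regular wheel

Choose a mark $v$ of $J$ by the rule in §3.5. Its degree in $J$ is $d\in\{4,5\}$. The graph $J_v$ has $4+d-2j$ marks, each with exactly one neighbour in $\{y,v\}$. We claim that no piece of $J_v$ has positive loss.

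A copy of $D$ requires $j=0$, and then it has outgoing edges by the degree bound.

A copy of $T$ or $W$, together with the contracted vertex of $H/yv$, forms a triangulation. Each $u\in U$ is adjacent to that vertex, so has at most two neighbours in the piece. Therefore $o\ge6-2j$ for $T$, and $o\ge5-2j$ for $W$.

This proves the claim for $j=0$. It also proves it for $j=1$, where a copy of $W$ must be the only piece. If $j=2$, there is at most one piece, so a triangle has no loss. A copy of $W$ then requires $d=5$. Its two marks in $N(y)$ have degree at least 6 in $H$, giving $o\ge3$ and no loss.

Thus $\sigma(J)\ge g$. By (4) and the remark following it, $g\ge2$ outside the regular case.

We are left with the case that $N(y)$ induces a cycle $y_1\dots y_5$, and each $y_i$ has exactly $d-2$ children outside $N[y]=N(y)\cup\{y\}$. Exactly $5d$ edges of $H$ meet $N[y]$.

### 4.2 Two nonconsecutive vertices have no common child

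Suppose $y_1$ and $y_3$ have no common child. Let $J'$ be $H-N[y]$ with their children marked. This corresponds to deleting $y_2,y_4,y_5$ and contracting the path $y_1yy_3$ to the root. Therefore
$$\sigma(H)\ge\sigma(J')+78+10d-10(d-2)-96=\sigma(J')+2.$$
There are at most six marks. We show that $\lambda\le2$, which is clear if there is no piece.

Suppose the pieces are $p\ge1$ triangles. After contracting $y_1yy_3$ in $H$, their vertices and $y_2,y_4,y_5$ have a common neighbour. So these $3p+3$ vertices induce an outerplanar graph, with at most $6p+3$ edges. At most $3p+2$ of these edges are neither triangle edges nor $y_4y_5$.

Each triangle vertex has at least two edges besides its triangle edges and its edge to $\{y_1,y_3\}$. Hence $e\ge6p-(3p+2)$, and
$$\lambda\le4p-2(3p-2)\le2.$$

Otherwise there is one piece $Z$, a copy of $W$. Then $d=5$, and we may assume that its rim contains all three children of $y_1$. Let $B$ be the component of $H-Z-y_1$ containing $y$.

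Some child of $y_1$ has no neighbour in $B$. Otherwise the three children, together with the hub, $y_1$ and $B$, give a $K_{3,3}$ minor. This child has degree at least 5, so it has a neighbour in another component $B'$ of $H-Z-y_1$.

All edges leaving $B'$ go to $Z$, and there are at least two because $H$ has no bridge. Thus $o(Z)\ge2$ and $\lambda\le1$.

### 4.3 Every two nonconsecutive vertices have a common child

By Lemma 4(c), all children lie on the same side of the cycle $y_1\dots y_5$. Planarity then forces the common children to be a single vertex $x$, adjacent to all five $y_i$.

Let $J'=H-N[y]-x$, and mark its vertices adjacent to $y_1$ or $y_3$. Each component of $J'$ lies in a triangle $xy_iy_{i+1}$. It has a neighbour at $x$, by Lemma 4(a) applied to $J$. Every $y_i$ has $d-3\ge1$ neighbours in $J'$. So $J'$ has at least three components, and $x$ has at least three neighbours in $J'$.

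No component is adjacent to both $y_1$ and $y_3$. Hence $J'$ is a disjoint union of two marked graphs, each with one or two marks, and $\sigma(J')\ge4$ by Lemma 3(b).

Deleting $x,y_2,y_4,y_5$ and contracting $y_1yy_3$ gives $\tau(H)\le\tau(J')+4$. Consequently
$$\sigma(H)\ge4+91+2(5d+3)-10(d-3)-128=3.$$

This final contradiction proves Theorem 2, and with it Theorem 1. ∎
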